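\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill\rule{2mm}{2mm}\medskip}

\def\dd{\mathinner{\ldotp\ldotp}}
\def\per{\mathit{per}}
\def\ex{\mathit{exp}}
\def\LCP{\mathit{LCP}}

\title{Counting gapped repeats in a word without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crochemore, Kolpakov and Kucherov (2015) proved that a word of length $n$
has $O(\alpha n)$ maximal {\em $\alpha$-gapped repeats}, that is, maximal
factors $uvu$ with $|uv|\le\alpha|u|$. Their proof and the later ones
classify repeats by the periodicity of $u$, and rely on the linear bound on
the sum of exponents of runs. We give a short self-contained proof that makes
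no use of periodicity. It consists of counting pairs of equal factors in a
sliding window, the inequality $(a+b)^2\le 2a^2+2b^2$, and a telescoping sum.

The proof gives the bound $\lceil 8\alpha\rceil n$, and a few more lines give
$\lceil 4\alpha\rceil n$. The best previous bound known to us is about
$12.43\,\alpha n$ (I and K\"oppl, 2019). The linear bounds on maximal
$\delta$-subrepetitions and on the sum of exponents of runs follow as
corollaries.
\end{abstract}

\section{Introduction}

\paragraph{Notation and basic definitions.}
Throughout, $w=w[1\dd n]$ is a word of length $n$ over an arbitrary alphabet.
Its {\em positions} are $1,\ldots,n$, and $w[i\dd j]$ is the {\em factor} that
starts at position $i$ and ends at position $j$. For positions $x$ and $y$, we
write $\LCP(x,y)$ for the length of the longest common prefix of $w[x\dd n]$
and $w[y\dd n]$. In particular, $\LCP(x,x)=n-x+1$.

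A {\em repeat} in $w$ is a triple $(i,j,c)$ with $1\le i<j\le n-c+1$ and
$c\ge1$ such that $w[i\dd i+c-1]=w[j\dd j+c-1]$. These two occurrences are its
left and right {\em copies}, and $p=j-i$ is its {\em period}. The repeat is
{\em maximal} if
\begin{enumerate}
\item $i=1$ or $w[i-1]\ne w[j-1]$, and
\item $j+c-1=n$ or $w[i+c]\ne w[j+c]$.
\end{enumerate}
For a real $\alpha\ge1$, the repeat is {\em $\alpha$-gapped} if $p\le\alpha c$.
As in~\cite{IK}, we let the copies touch or overlap. The definition
of~\cite{CKK} also requires a nonempty gap, $c<p$, so our upper bounds apply to
it as well.

\paragraph{Repetitions and runs.}
The following notions are needed only for the discussion and the corollaries.
For a factor $r=w[i\dd e]$, let $\per(r)$ be the least $q\ge1$ such that
$w[z]=w[z+q]$ whenever $i\le z\le e-q$, and let $\ex(r)=|r|/\per(r)$ be the
{\em exponent} of $r$. If $\ex(r)>1$ and $q=\per(r)$, we call $r$ {\em maximal}
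when $(i,i+q,|r|-q)$ is a maximal repeat. A {\em run} is a maximal factor of
exponent at least~$2$.

Kolpakov and Kucherov~\cite{KK} showed that the number of runs and the sum
${\cal E}(w)$ of their exponents are both $O(n)$. Simpler arguments were later
found by Rytter~\cite{Rytter} for the number of runs, and by Crochemore and
Ilie~\cite{CI} for both quantities. Using Lyndon words, Bannai et
al.~\cite{Runs} proved that there are fewer than $n$ runs and that
${\cal E}(w)<3n$.

\paragraph{Gapped repeats and subrepetitions.}
Kolpakov, Podolskiy, Posypkin and Khrapov~\cite{KPPK} bounded the number of
maximal $\alpha$-gapped repeats by $O(\alpha^2n)$. The tight bound
$O(\alpha n)$ is the main result of Crochemore, Kolpakov and
Kucherov~\cite{CKK}. They distinguish periodic, semiperiodic and ordinary
repeats. The first two classes are bounded in~\cite{KPPK} by means of runs, and
the third by a weighted packing of boxes in three dimensions.
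Kolpakov~\cite{Kolpakov} extended this method to more general constraints on
the gap.

The simplest earlier proof that we know is due to Gawrychowski, I, Inenaga,
K\"oppl and Manea~\cite{GIIKM}, and gives $18\alpha n$. It has two classes.
Repeats whose copies have a long periodic prefix are charged to runs, and the
bound ${\cal E}(w)<3n$ is applied. The others are mapped to points in the
plane, a case analysis of overlaps shows that these points are far apart, and a
packing lemma counts them. I and K\"oppl~\cite{IK} refined this proof to obtain
$3(\pi^2/6+5/2)\alpha n\approx12.43\,\alpha n$.

For $0<\delta<1$, a {\em $\delta$-subrepetition} is a factor whose exponent
lies in $[1+\delta,2)$. The number of maximal ones was bounded by
$O(\frac n\delta\log n)$ in~\cite{KKO} and by $O(n/\delta)$ in~\cite{CKK}.

\paragraph{Our results.}
We prove the $O(\alpha n)$ bound for every real $\alpha\ge1$ and every
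alphabet, with no classification of repeats and no appeal to earlier results
(Theorem~\ref{main}). The idea is to look at the frequency with which two
positions of a window begin with the same $L$ letters. This frequency cannot
grow when the window is doubled. When $L$ is doubled it drops, and each maximal
repeat with copies of length comparable to $L$ accounts for a fixed share of
the drop. The total drop over all scales is bounded, and hence so is the number
of repeats. We then sharpen the constant and derive the bounds on
subrepetitions and runs. Algorithms for finding the repeats are not considered
here; see~\cite{CKK,GIIKM}.

Several ingredients have precedents. Spreading the count of a repeat over its
pairs of matching positions is the method of Kolpakov, Kucherov and
Ochem~\cite{KKO}, and weights that depend on the scale are used
in~\cite{CKK,GIIKM}. A bounded mean square that changes monotonically from one
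scale to the next is the familiar ``energy'' of Szemer\'edi's regularity
lemma~\cite{Sz}. Our Lemma~\ref{doubling} is an easy relative of the 123
theorem of Alon and Yuster~\cite{AY}, which compares the frequencies of close
pairs at two distances. We have not seen the energy argument applied to repeats
or runs before.

\section{Preliminaries}

The {\em pairs} of a repeat $(i,j,c)$ are the $c$ pairs of positions
\[
(x_\ell,y_\ell)=(i+c-\ell,\;j+c-\ell),\qquad \ell=1,\ldots,c.
\]
Maximality enters the proof only through the following observation.

\begin{proposition}\label{pairs}
The pairs of a maximal repeat satisfy $\LCP(x_\ell,y_\ell)=\ell$. Distinct
maximal repeats have no pair in common.
\end{proposition}

\begin{proof}
The suffixes starting at $x_\ell$ and $y_\ell$ agree on the last $\ell$ letters
of the copies. By condition~2, they then differ or the word ends. Next, any
pair $(x,y)$ of a maximal repeat determines that repeat: the period is $p=y-x$,
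and by conditions 1 and~2 the left copy occupies the largest interval of
positions $z\le n-p$ that contains $x$ and on which $w[z]=w[z+p]$.
\end{proof}

\section{Number of maximal repeats and subrepetitions}

A {\em window} of width $D$ is a set of integers $\{t,\ldots,t+D-1\}$, where
$t$ is any integer; it may stick out of $w$. Two positions at distance $p\le D$
lie together in exactly $D-p$ windows of width $D$. For positive integers $L$
and $D$, let $T(L,D)$ be the number of triples $(W,x,y)$ such that
\begin{center}
$W$ is a window of width $D$, \ $x,y\in W$ are positions of $w$, \ and \
$\LCP(x,y)\ge L$.
\end{center}
Here $x$ and $y$ are ordered and may be equal. We first see what happens when
$D$ is doubled.

\begin{lemma}\label{doubling}
$T(L,D)\le nD^2$ and $T(L,2D)\le4\,T(L,D)$.
\end{lemma}

\begin{proof}
There are $n$ choices for $x$, then $D$ for $W$, and then at most $D$ for $y$.
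This gives the first inequality. For a word $u$ of length $L$ and an integer
$t$, let $a_u(t)$ be the number of occurrences of $u$ in $w$ that start in
$\{t,\ldots,t+D-1\}$. Then $T(L,D)=\sum_{u,t}a_u(t)^2$. Cutting each window of
width $2D$ in half, we get
\begin{align*}
T(L,2D)&=\sum_{u,t}\bigl(a_u(t)+a_u(t+D)\bigr)^2\\
&\le\sum_{u,t}\bigl(2a_u(t)^2+2a_u(t+D)^2\bigr)=4\,T(L,D).
\end{align*}
\end{proof}

Now we double $L$. Let $N_L$ be the number of maximal $\alpha$-gapped repeats
$(i,j,c)$ with $2L-1\le c<4L-1$. As $L$ runs over $1,2,4,\ldots$, every maximal
$\alpha$-gapped repeat is counted exactly once.

\begin{lemma}\label{drop}
If $D\ge8\alpha L$, then $T(L,D)-T(2L,D)\ge LD\,N_L$.
\end{lemma}

\begin{proof}
The left-hand side counts the triples $(W,x,y)$ with $L\le\LCP(x,y)<2L$. Take a
repeat counted by $N_L$. Since $c\ge2L-1$, Proposition~\ref{pairs} gives it $L$
pairs with $L\le\LCP(x,y)<2L$. Its period is $p\le\alpha c<4\alpha L\le D/2$,
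so each of these pairs lies in at least $D/2$ windows. Taking each pair in both
orders, we obtain at least $LD$ triples. By Proposition~\ref{pairs}, distinct
repeats give distinct triples.
\end{proof}

It remains to double $L$ and $D$ together.

\begin{theorem}\label{main}
For every real $\alpha\ge1$, a word of length $n$ has at most
$\lceil8\alpha\rceil n=O(\alpha n)$ maximal $\alpha$-gapped repeats.
\end{theorem}

\begin{proof}
Let $m=\lceil8\alpha\rceil$ and $F(L)=T(L,mL)/(mL)^2$. By Lemma~\ref{doubling}
we have $0\le F(L)\le n$ and, writing $D=mL$,
\begin{equation}\label{step}
F(L)-F(2L)=\frac{T(L,D)}{D^2}-\frac{T(2L,2D)}{4D^2}
\ge\frac{T(L,D)-T(2L,D)}{D^2}.
\end{equation}
By Lemma~\ref{drop}, the right-hand side is at least $LN_L/D=N_L/m$. Summing
over $L=1,2,4,\ldots$ gives $\sum_LN_L\le mF(1)\le mn$.
\end{proof}

This completes the proof of the main theorem of~\cite{CKK}. The order
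$\alpha n$ cannot be improved, as the example $w=(0110)^k$ of~\cite{CKK} shows.
For odd $p$, the equality $w[z]=w[z+p]$ holds in this word at every second
position $z$. So each odd $p$ with $3\le p\le\alpha$ gives at least
$\lfloor(n-p)/2\rfloor$ maximal $\alpha$-gapped repeats with $c=1$, which makes
$\Omega(\alpha n)$ in all when $3\le\alpha\le n/2$.

\paragraph{\it A smaller constant.}
Lemma~\ref{drop} uses the pairs of a repeat at one scale only. Using two scales
halves the constant.

\begin{theorem}\label{sharper}
For every real $\alpha\ge1$, a word of length $n$ has at most
$\lceil4\alpha\rceil n$ maximal $\alpha$-gapped repeats.
\end{theorem}

\begin{proof}
Define $F$ as before, now with $m=\lceil4\alpha\rceil$.
Inequality~(\ref{step}) still holds, since it uses only Lemma~\ref{doubling}.
To positions $x<y$ with $L\le\LCP(x,y)<2L$, where $L$ is a power of two, give
the weight $2\max(0,\,mL-(y-x))/(mL)^2$. This is their contribution to the
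right-hand side of~(\ref{step}), so the weights add up to at most $F(1)\le n$.
By Proposition~\ref{pairs}, it suffices to show that the pairs of each maximal
$\alpha$-gapped repeat $(i,j,c)$ have total weight at least $1/m$.

Let $L$ be the power of two with $L\le c<2L$, and let $D=mL$. The period
satisfies $p\le mc/4<D/2$. The $c-L+1$ pairs with $L\le\ell\le c$ weigh
$2(D-p)/D^2$ each. If $L\ge2$, the $L/2$ pairs with $L/2\le\ell<L$ weigh
$4(D-2p)/D^2$ each. The total is therefore at least
\[
\frac{2\bigl((c-L)(D-p)+L(D-2p)\bigr)}{D^2}
=\frac{2\bigl(cD-(c+L)p\bigr)}{D^2}
\ge\frac{c(3L-c)}{2mL^2}\ge\frac1m,
\]
where the last step is $(c-L)(2L-c)\ge0$. If $L=1$, then $c=1$, and the single
pair already weighs more than the leftmost expression.
\end{proof}

\paragraph{\it Subrepetitions and runs.}
The first corollary is deduced in the same way as in~\cite{KPPK,CKK}.

\begin{corollary}
For $0<\delta<1$, a word of length $n$ has at most $\lceil4/\delta\rceil n$
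maximal $\delta$-subrepetitions.
\end{corollary}

\begin{proof}
Let $r$ be a maximal $\delta$-subrepetition starting at $i$, and let
$q=\per(r)$. The maximal repeat $(i,i+q,|r|-q)$ determines $r$, and it is
$(1/\delta)$-gapped because $|r|-q\ge\delta q$. Apply Theorem~\ref{sharper}.
\end{proof}

The second corollary recovers the theorem of~\cite{KK}, which the earlier
proofs take as an input. Its constants are weaker than those of~\cite{Runs}.

\begin{corollary}
A word $w$ of length $n$ has at most $4n$ runs, and ${\cal E}(w)\le16n$.
\end{corollary}

\begin{proof}
Let $r=w[i\dd e]$ be a run, let $q=\per(r)$, and let $h$ be an integer with
$1\le h\le\ex(r)/2$. Then $(i,i+hq,|r|-hq)$ is a $1$-gapped repeat. It is
maximal because $r$ is maximal, $w[i-1+hq]=w[i-1+q]$ and $w[e+1-hq]=w[e+1-q]$.
This repeat determines $r$ and $h$, so Theorem~\ref{sharper} gives
$\sum_r\lfloor\ex(r)/2\rfloor\le4n$. Each term of the sum is at least $1$ and
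at least $\ex(r)/4$.
\end{proof}

\section{Conclusions}

The $O(\alpha n)$ bound on maximal $\alpha$-gapped repeats does not depend on
the theory of periods. Apart from Proposition~\ref{pairs}, the only property of
words that we used is that $\LCP(x,y)\ge L$ defines an equivalence relation on
the positions $1,\ldots,n-L+1$, and that it becomes finer as $L$ grows.

Crochemore, Kolpakov and Kucherov~\cite{CKK} conjectured that the number of
maximal $\alpha$-gapped repeats is less than $\alpha n$, which would extend the
runs theorem of~\cite{Runs}. Theorem~\ref{sharper} comes within a factor of
about four of this bound, but does not settle the conjecture. It would be
interesting to know how much of the remaining factor can be removed by a better
choice of windows and weights.

\end{document}
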